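\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\bM}{\overline{\mathcal M}_{g;n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\LL}{\mathit{LL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}

\title{On a short proof of the ELSV formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Ekedahl--Lando--Shapiro--Vainshtein formula for Hurwitz numbers
by counting the zeros of a continuous map between two vector bundles over the
moduli space of stable curves. The main tools are the residue theorem and the
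Thom isomorphism; no Segre classes of cones, moduli of stable maps or virtual
classes are used.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f\colon C\to\CP^1$ be a meromorphic function on a smooth compact connected
curve of genus $g$, with $n\ge1$ poles of orders $k_1,\dots,k_n$. Its degree is
$k=k_1+\dots+k_n$, and $df$ has $d=k+n+2g-2$ zeros. Two such functions are
\emph{equivalent} if they differ by a homeomorphism of the source curves; such
a homeomorphism is automatically holomorphic. Fix $d$ distinct points of $\C$.
The \emph{Hurwitz number} $h_{g;k_1,\dots,k_n}$ counts the equivalence classes
of functions having these points as critical values, each class with weight
$1/\#\Aut(f)$. It does not depend on the points chosen, and its study goes
back to Hurwitz~\cite{H}.

Assume that $2g-2+n>0$, so that the moduli space $\bM$ of stable curves
$(C;x_1,\dots,x_n)$ exists. It is a compact complex orbifold of dimension
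$3g-3+n$. Let $\cL_i$ be the line bundle with fiber $T^*_{x_i}C$, put
$\psi_i=c_1(\cL_i)$, and let $\Lambda$ be the Hodge bundle, with fiber
$H^0(C,\omega_C)$. We give a new proof of the following theorem of Ekedahl,
Lando, Shapiro and Vainshtein~\cite{ELSV1,ELSV2}.

\begin{theorem}\label{main}
For all positive integers $k_1,\dots,k_n$,
\begin{equation}\label{elsv}
h_{g;k_1,\dots,k_n}=\frac{d!}{\#\Aut(k_1,\dots,k_n)}
\prod_{i=1}^n\frac{k_i^{k_i}}{k_i!}
\int_{\bM}\frac{c(\Lambda^\vee)}{(1-k_1\psi_1)\cdots(1-k_n\psi_n)} .
\end{equation}
\end{theorem}

Here $\Aut(k_1,\dots,k_n)$ is the group of permutations preserving the tuple.
The bundle written $\Lambda_{g;n}$ in~\cite{ELSV1} must be read as
$\Lambda^\vee$, as corrected in~\cite{ELSV2}. The values $h_{1;1}=0$ and
$h_{1;2}=1/2$ show that the dual and the weights $1/\#\Aut(f)$ are both needed.

The proof in~\cite{ELSV2} computes the top Segre class of a completed Hurwitz
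space (see also~\cite{Du}). The equations of that space have extra components,
and the main difficulty is to show that these do not contribute. Graber and
Vakil~\cite{GV}, following Fantechi and Pandharipande~\cite{FP}, use virtual
localization. The shortest form of their argument \cite[\S5]{GV}, \cite{Liu}
rests on the moduli space of relative stable maps, its obstruction theory and
virtual class, the virtual localization theorem and the branch morphism. Other
proofs go through topological recursion~\cite{DKOSS} or
wall-crossing~\cite{NSS}.

In place of these theories we use a quasihomogeneous B\'ezout theorem for
continuous maps. Let $E$ and $F$ be complex vector bundles over a compact
complex orbifold $X$, with $\rk F=\rk E+\dim X$. Cohomology has rational
coefficients, and $\tau_F$ denotes the Thom class of $F$. A continuous map
$\Phi\colon E\to F$ over $X$, not necessarily linear, whose zero set is compact
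has an \emph{Euler number} $\nu(\Phi)=\int_E\Phi^*\tau_F$. As usual, this
number is invariant under homotopies whose zeros stay in a compact set. If the
zeros are isolated, it is the sum of their local indices, each divided by the
order of the isotropy group.

Suppose that $E$ and $F$ are direct sums of subbundles, each with a positive
rational \emph{weight}. Fix a common denominator $N$ of the weights, and let
$t\in\C^*$ act on a summand of weight $\kappa$ as multiplication by
$t^{N\kappa}$. Put $\varepsilon(E)=\prod_j(\kappa_j+\xi_j)\in H^*(X)$, where
$\xi_j$ runs over the Chern roots of the summands and $\kappa_j$ is the
corresponding weight. This class is invertible.

\begin{theorem}\label{bezout}
If $\Phi$ commutes with the action of the circle $S^1\subset\C^*$ and vanishes
exactly on the zero section of $E$, then
\[
\nu(\Phi)=\int_X\frac{\varepsilon(F)}{\varepsilon(E)}.
\]
\end{theorem}

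The proof, given in Section~3, is a standard comparison of equivariant Thom
classes (see~\cite{AB} for these classes, and~\cite{Fu} for the same device in
$K$-theory). Apart from the theorems of Thom, Tietze and Sard, we need only
textbook facts on stable curves~\cite{ACG}:
\begin{itemize}
\item[(A)] Principal parts $p_i$ at smooth points $x_i$ of a connected nodal
curve $C$ come from a function regular elsewhere if and only if
$\sum_i\Res_{x_i}p_i\omega=0$ for all $\omega\in H^0(C,\omega_C)$. The function
is unique up to an additive constant. (This is Serre duality.)
\item[(B)] If a line bundle on a family of nodal curves has $H^1=0$ on one
fiber, then its spaces of sections on the nearby fibers form a holomorphic
vector bundle.
\item[(C)] On a stable curve the line bundle $\omega_C(x_1+\dots+x_n)$ is ample.
\end{itemize}

Several ingredients are borrowed. Counting coverings by the quasihomogeneity
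of their critical values is due to Lyashko, Looijenga~\cite{Lo} and
Arnold~\cite{Ar}. The parametrization~\eqref{pp} of principal parts, its
weights, the residue map and the rational tails come from~\cite{ELSV2}. The
divisor~\eqref{branch} is that of~\cite{FP}, and the observations in
Proposition~\ref{fibers} have counterparts in~\cite{FP,GV}. The simplification
comes from two steps. First, we count the solutions of the residue equations
and the critical value equations together, on an ordinary vector bundle. This
requires no knowledge of the closure of the Hurwitz space or of the extra
components, and the critical values need only be continuous. Second, we read
this continuity off the explicit formula~\eqref{power}, with no analysis of
degenerations near the nodes.

\section{Proof of Theorem~\ref{main}}

Consider the vector bundles over $\bM$
\[
\cP=\bigoplus_{i=1}^n\bigl(\cL_i^\vee\oplus\C^{k_i-1}\bigr),\qquad
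\cV=\Lambda^\vee\oplus\C^{d-1}.
\]
Their ranks $k$ and $g+d-1$ differ by $\dim\bM$. A point $e\in\cP$ consists of
a stable curve $(C;x_1,\dots,x_n)$, vectors $u_i\in T_{x_i}C$, and polynomials
\[
P_i(w)=w^{k_i}+a_{i1}w^{k_i-1}+\dots+a_{i,k_i-1}w .
\]
Give $u_i$ weight $1/k_i$ and $a_{ij}$ weight $j/k_i$. Give $\Lambda^\vee$
weight $1$, and the coordinates of $\C^{d-1}$ weights $2,\dots,d$. Then
\begin{equation}\label{eps}
\varepsilon(\cP)=\prod_{i=1}^n\frac{(k_i-1)!}{k_i^{k_i}}\,(1-k_i\psi_i),
\qquad \varepsilon(\cV)=d!\,c(\Lambda^\vee).
\end{equation}
We shall construct a map $\cP\to\cV$ whose Euler number counts coverings.

The $k_i$-jets of holomorphic germs $\zeta_i\colon(C,x_i)\to(T_{x_i}C,0)$ whose
differential is the identity form a bundle of affine spaces over $\bM$. Using
a partition of unity, fix a $C^\infty$ section of this bundle. To $e\in\cP$ we
assign the principal parts
\begin{equation}\label{pp}
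p_i=P_i(u_i/\zeta_i)\quad\text{modulo holomorphic germs at }x_i ,
\end{equation}
which depend on $\zeta_i$ only through the chosen jet. The order of $p_i$ is
exactly $k_i$ if $u_i\ne0$, and $p_i=0$ if $u_i=0$. The action of $t\in\C^*$
multiplies each $p_i$ by $t^N$. Hence the map
\[
R\colon\cP\to\Lambda^\vee,\qquad
\langle R(e),\omega\rangle=\sum_i\Res_{x_i}p_i\omega,
\]
is continuous and equivariant. Let $Z\subset\cP$ be its zero set, regarded
simply as a closed subset.

By (A), a point $e\in Z$ determines a function $f$ on $C$ with principal parts
$p_i$, up to a constant. For each $i$ with $u_i=0$, attach to $C$ a
\emph{tail} $\CP^1$ with coordinate $w$, gluing $w=0$ to $x_i$, and extend $f$
to the tail as $P_i(w)+f(x_i)$. On the resulting nodal curve $\widehat C$ the
function $f$ has exactly $n$ poles $y_1,\dots,y_n$, of orders $k_1,\dots,k_n$.
Here $y_i=x_i$ if $u_i\neq0$, and otherwise $y_i$ is the point $w=\infty$ of
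the tail.

For a component $Y$ of the normalization of $\widehat C$, let $g_Y$ be its
genus and $S_Y\subset Y$ the set of points lying over nodes. Define a divisor
$B=\sum_YB_Y$ on $\C$ by
\begin{equation}\label{branch}
B_Y=\begin{cases}
f_*\bigl((\text{divisor of zeros of }df|_Y)+S_Y\bigr)
   &\text{if $f|_Y$ is nonconstant},\\[2pt]
(2g_Y-2+\#S_Y)\,[f(Y)]&\text{if $f|_Y$ is constant}.
\end{cases}
\end{equation}
In the second case $Y$ belongs to $C$ and all its marked points have become
nodes, so $2g_Y-2+\#S_Y>0$ by stability. Thus every $B_Y$ is effective. Write
$\sigma_m(B)$ for the sum of the $m$th powers of the points of $B$, taken with
multiplicities. Adding a constant to $f$ translates $B$. We fix the constant by
the condition $\sigma_1(B)=0$ and define the \emph{Lyashko--Looijenga map}
\[
\LL\colon Z\to\C^{d-1},\qquad \LL(e)=(\sigma_2(B),\dots,\sigma_d(B)).
\]
It is equivariant, since $t$ replaces $f$ by $t^Nf$ after the coordinates on
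the tails are rescaled. By Newton's identities, $\C^{d-1}$ is the space of
effective divisors of degree $d$ on $\C$ with $\sigma_1=0$.

\begin{proposition}\label{cont}
The divisor $B$ has degree $d$, and $\LL$ is continuous.
\end{proposition}

\begin{proof}
We work over a small orbifold chart $U$ of $\bM$. Trivialize $\cL_i$ over $U$,
and represent the chosen jet by a polynomial in a holomorphic fiber coordinate
at $x_i$. Then $u_i$ is a number, and $\zeta_i$ is a local coordinate on $C$
depending continuously on the point of $U$.

By (C), for large $r$ the bundle $\omega_C(\sum x_i)^{\otimes r}$ on the
central fiber is very ample and has $H^1=0$. A general section $\eta$ has only
simple zeros $q_j$, none of them at nodes or marked points. There are
$r(2g-2+n)$ of them, and every component contains at least one. By (B), after
shrinking $U$ we may extend $\eta$ to all fibers, keeping these properties.

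Put $D=M(\sum x_i+\sum q_j)$, with $M\ge k$ so large that $H^1(C,\cO(D))=0$.
By (B) the spaces $H^0(C,\cO(D))/\C$ form a holomorphic vector bundle over $U$.
Taking principal parts is injective on each fiber, so it embeds this bundle as
a subbundle of the bundle with fibers $H^0(C,\cO(D)/\cO)$. Consequently, if we
drop for the moment the condition $\sigma_1(B)=0$, we can choose
$f\in H^0(C,\cO(D))$ to depend continuously on $e\in Z$. Near $x_i$ write
\[
f=P_i(u_i/\zeta_i)+\beta_i(\zeta_i),\qquad
\eta=\gamma_i(\zeta_i)\,(d\zeta_i/\zeta_i)^r,\qquad \gamma_i(0)\ne0,
\]
with $\beta_i,\gamma_i$ holomorphic. The values $f(q_j)$ and the Taylor
coefficients of $\beta_i$ and $\gamma_i$ are continuous in $e$.

Extend $\eta$ to the $i$th tail, if there is one, as $\gamma_i(0)(-dw/w)^r$. If
there is none, use $w=u_i/\zeta_i$ as a coordinate near $y_i$. In \emph{both}
cases $y_i$ is the point $w=\infty$, and near it
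\[
f=f_i(w):=P_i(w)+\beta_i(u_i/w),\qquad \eta=\gamma_i(u_i/w)\,(-dw/w)^r .
\]
We claim that for every $m\ge0$
\begin{equation}\label{power}
r\,\sigma_m(B)=\sum_jf(q_j)^m-\sum_{i=1}^n\Res_{w=\infty}
f_i(w)^m\,d\log\frac{(wf_i'(w))^r}{\gamma_i(u_i/w)} .
\end{equation}
This holds for each component $Y$ separately, with $B_Y$ on the left and the
points $q_j,y_i\in Y$ on the right. Indeed, $\eta|_Y$ is an $r$-differential
with simple zeros at the $q_j$, poles of order $r$ at $S_Y$ and at the $y_i$,
and no other zeros or poles. If $f|_Y$ is nonconstant, the identity is the
residue theorem for the form $f^m\,d\log\bigl((df)^r/\eta\bigr)$. If $f|_Y$ is
constant, then $Y$ contains no $y_i$, and the identity holds because $\eta|_Y$
has $r(2g_Y-2+\#S_Y)$ zeros.

Now $wf_i'(w)=k_iw^{k_i}(1+O(1/w))$. For $m=0$, formula~\eqref{power} therefore
gives $r\deg B=r(2g-2+n)+rk=rd$. For any $m$, the $i$th residue is a polynomial
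in $u_i$, the $a_{ij}$, $1/\gamma_i(0)$ and finitely many Taylor coefficients
of $\beta_i$ and $\gamma_i$. So all $\sigma_m(B)$ are continuous in $e$, and
they remain so after $B$ is translated by $-\sigma_1(B)/d$.
\end{proof}

Let $\cP^\circ\subset\cP$ be the open set where $C$ is smooth and all $u_i$ are
nonzero.

\begin{proposition}\label{fibers}
Let $e\in Z$.

{\rm(a)} If $B$ consists of $d$ distinct points, then $e\in\cP^\circ$.

{\rm(b)} $\LL(e)=0$ if and only if $e$ lies in the zero section. Consequently,
$\LL$ is proper.
\end{proposition}

\begin{proof}
(a) If $e\notin\cP^\circ$, then $\widehat C$ is singular. Since it is
connected, some node has a branch on which $f$ is nonconstant. This branch
contributes at least $1$ to the multiplicity of $B$ at the value of $f$ at the
node. The other branch, or its component if $f$ is constant there, contributes
at least $1$ more.

(b) The zero section lies in $Z$ and is fixed by $\C^*$, so $\LL$ vanishes on
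it. Conversely, let $B=d\,[0]$, and let $f|_Y$ be nonconstant. Then $f|_Y$ is
unramified over $\C^*$, so $Y$ is a sphere on which $f$ has a single zero and a
single pole. Since $f$ vanishes on $S_Y$, this sphere has at most two special
points, and by the stability of $C$ it is a tail. Hence every pole lies on a
tail, that is, all $u_i=0$. Moreover, $P_i(w)+f(x_i)$ vanishes only at the node
$w=0$, so $P_i=w^{k_i}$.

It follows that $|\LL|\ge c>0$ on the compact set $K$ of points of $Z$ having
norm $1$ in some Hermitian metric on $\cP$. Every point of $Z$ of larger norm
is $t\cdot e$ with $e\in K$ and $t>1$, and $|\LL(t\cdot e)|\ge ct$. So $\LL$ is
proper.
\end{proof}

A principal part of order exactly $k_i$ can be written in the form~\eqref{pp}
in exactly $k_i$ ways: its leading coefficient prescribes $u_i^{k_i}$, and
$u_i$ then determines $P_i$. Thus $\cP^\circ$ is an unramified covering, of
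degree $\prod k_i$, of the complex orbifold of smooth pointed curves with
principal parts of orders exactly $k_1,\dots,k_n$. We give $\cP^\circ$ the
complex structure induced by this covering. It makes $R$ holomorphic. It also
defines the original orientation of $\cP^\circ$, because the covering is the
identity on the base and is holomorphic on the fibers.

\begin{proposition}\label{trans}
The map $R$ is transversal to the zero section at every point
$e\in Z\cap\cP^\circ$.
\end{proposition}

\begin{proof}
We must show that no nonzero $\omega\in H^0(C,\omega_C)$ annihilates the image
of the derivative of $R$. We use a Schiffer variation. Choose an unmarked point
$q$ at which neither $\omega$ nor $df$ vanishes, and take $z=f-f(q)$ as a
coordinate there. For small $s\in\C$, the function $z^*=z+s/z$ maps a fixed
small circle $|z|=\rho$ onto an ellipse. Remove the disc $|z|<\rho$ from $C$,
and glue in the interior of the ellipse by means of $z^*$. This gives a
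holomorphic family of curves $C_s$. Keeping the $x_i$ and $p_i$ unchanged, we
obtain an arc $e_s$ in $\cP^\circ$ with $e_0=e$.

Extend $\omega$ to a holomorphic family $\omega_s\in H^0(C_s,\omega_{C_s})$.
On the circle we have $f=f(q)+z^*-s/z$, and $(f(q)+z^*)\,\omega_s$ is
holomorphic inside the ellipse. The residue theorem on the complement of the
disc gives
\[
\langle R(e_s),\omega_s\rangle
=-\frac1{2\pi\sqrt{-1}}\oint_{|z|=\rho}f\omega_s
=\frac s{2\pi\sqrt{-1}}\oint_{|z|=\rho}\frac{\omega_s}z .
\]
The derivative at $s=0$ is $\Res_q(\omega/z)\ne0$.
\end{proof}

By Tietze's theorem, applied to the space underlying $\cP$, the map $\LL$
extends to a continuous map $\ell\colon\cP\to\C^{d-1}$. Replacing $\ell(e)$ by
the average of $t^{-1}\cdot\ell(t\cdot e)$ over $t\in S^1$, we make the
extension $S^1$-equivariant. By Proposition~\ref{fibers}(b), the map
\[
\Phi=(R,\ell)\colon\cP\to\cV
\]
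satisfies the hypotheses of Theorem~\ref{bezout}.

\begin{proposition}\label{count}
$\displaystyle
\nu(\Phi)=h_{g;k_1,\dots,k_n}\cdot\#\Aut(k_1,\dots,k_n)\prod_{i=1}^nk_i$.
\end{proposition}

\begin{proof}
Let $W\subset\C^{d-1}$ be the open set of divisors without multiple points. By
Propositions~\ref{cont}--\ref{trans}, $\LL^{-1}(W)$ is a complex suborbifold of
$\cP^\circ$. The bundle embedding in the proof of Proposition~\ref{cont} shows
that on it $f$, taken up to a constant, varies holomorphically. So do its
finite critical values, since the zeros of $df$ are simple. Thus $\LL$ is
holomorphic on $\LL^{-1}(W)$, and by Sard's theorem it has a regular value
$b\in W$.

The zeros of the maps $(R,\ell-sb)$, $0\le s\le1$, lie in the preimage of a
segment under $\LL$, which is compact. Hence $\nu(\Phi)=\nu(R,\ell-b)$. The
zero set of the latter map is $\LL^{-1}(b)$. In a chart near one of its points,
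let $v$ be a holomorphic extension of $\LL-b$ from $Z$. Then $(R,v)$ is a
system of holomorphic coordinates, by Proposition~\ref{trans} and the choice of
$b$. The linear homotopy from $(R,\ell-b)$ to $(R,v)$ is constant on
$Z=\{R=0\}$, so it creates no new zeros. Therefore every zero is isolated and
has index $+1$, and
\[
\nu(\Phi)=\sum_{e\in\LL^{-1}(b)}\frac1{\#\Aut(e)} .
\]
A point of $\LL^{-1}(b)$ is the same as a function $f$ on a smooth curve, with
poles of the prescribed orders and with finite critical values $b$, together
with a numbering of the poles compatible with their orders and a choice of the
$u_i$. For a given $f$ there are $\#\Aut(k_1,\dots,k_n)\prod k_i$ such
additional data. The group $\Aut(f)$ acts on them; the orbits are the points
$e$ corresponding to $f$, and the stabilizers are the groups $\Aut(e)$. So $f$
contributes $\#\Aut(k_1,\dots,k_n)\prod k_i\big/\#\Aut(f)$ to the sum.
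\end{proof}

On the other hand, Theorem~\ref{bezout} and~\eqref{eps} give
\[
\nu(\Phi)=d!\prod_{i=1}^n\frac{k_i^{k_i}}{(k_i-1)!}
\int_{\bM}\frac{c(\Lambda^\vee)}{(1-k_1\psi_1)\cdots(1-k_n\psi_n)} .
\]
Comparing this with Proposition~\ref{count}, we obtain~\eqref{elsv}. \qed

\section{Proof of Theorem~\ref{bezout}}

The circle acts trivially on $X$, so $H^*_{S^1}(X)=H^*(X)[\theta]$, where
$\theta$ is the Euler class of the standard representation. The equivariant
Euler class of $E$ is $e_{S^1}(E)=\prod_j(N\kappa_j\theta+\xi_j)$. It becomes
$\varepsilon(E)$ at $\theta=1/N$, and likewise for $F$.

Let $\tilde\tau_E$ and $\tilde\tau_F$ be the equivariant Thom classes. By
hypothesis, $\Phi$ is an equivariant map of pairs
$(E,E\setminus X)\to(F,F\setminus X)$. The Thom isomorphism, which holds over
$\Q$ for complex bundles on orbifolds, gives
\[
\Phi^*\tilde\tau_F=\alpha(\theta)\,\tilde\tau_E
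\]
for some $\alpha(\theta)\in H^*(X)[\theta]$ of degree $2(\rk F-\rk E)=2\dim X$.
Restriction to the zero section yields
$e_{S^1}(F)=\alpha(\theta)\,e_{S^1}(E)$, whence
$\alpha(1/N)=\varepsilon(F)/\varepsilon(E)$. Forgetting the action yields
$\Phi^*\tau_F=\alpha(0)\,\tau_E$, whence $\nu(\Phi)=\int_X\alpha(0)$. Finally,
the coefficients of the positive powers of $\theta$ in $\alpha$ have degree
less than $2\dim X$, so $\int_X\alpha(0)=\int_X\alpha(1/N)$. \qed

\begin{thebibliography}{99}

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths,
\emph{Geometry of algebraic curves}, Vol.~II, Springer, 2011.

\bibitem{Ar} V.~I.~Arnold, \emph{Topological classification of trigonometric
polynomials and combinatorics of graphs with an equal number of vertices and
edges}, Funct. Anal. Appl. \textbf{30} (1996), 1--14.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{The moment map and equivariant
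cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{Du} B.~Dudin, \emph{Comments on the ELSV compactification of Hurwitz
stacks}, arXiv:1206.1781.

\bibitem{DKOSS} P.~Dunin-Barkowski, M.~Kazarian, N.~Orantin, S.~Shadrin and
L.~Spitz, \emph{Polynomiality of Hurwitz numbers, Bouchard--Mari\~no
conjecture, and a new proof of the ELSV formula}, Adv. Math. \textbf{279}
(2015), 67--103.

\bibitem{ELSV1} T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein,
\emph{On Hurwitz numbers and Hodge integrals}, C. R. Acad. Sci. Paris S\'er.~I
Math. \textbf{328} (1999), 1175--1180; arXiv:math/9902104.

\bibitem{ELSV2} T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein,
\emph{Hurwitz numbers and intersections on moduli spaces of curves},
Invent. Math. \textbf{146} (2001), 297--327.

\bibitem{FP} B.~Fantechi and R.~Pandharipande, \emph{Stable maps and branch
divisors}, Compositio Math. \textbf{130} (2002), 345--364.

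\bibitem{Fu} M.~Furuta, \emph{Monopole equation and the $11/8$-conjecture},
Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem{GV} T.~Graber and R.~Vakil, \emph{Hodge integrals and Hurwitz numbers
via virtual localization}, Compositio Math. \textbf{135} (2003), 25--36.

\bibitem{H} A.~Hurwitz, \emph{\"Uber Riemann'sche Fl\"achen mit gegebenen
Verzweigungspunkten}, Math. Ann. \textbf{39} (1891), 1--61.

\bibitem{Liu} C.-C.~M.~Liu, \emph{Lectures on the ELSV formula},
arXiv:1004.0853.

\bibitem{Lo} E.~Looijenga, \emph{The complement of the bifurcation variety of a
simple singularity}, Invent. Math. \textbf{23} (1974), 105--116.

\bibitem{NSS} D.~Nesterov, M.~Schimpf and J.~Schmitt, \emph{Admissible covers
and stable maps}, arXiv:2505.03487.

\end{thebibliography}

\end{document}
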